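\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\re}{Re}

\title{Exact Dixmier averaging in selfless C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a selfless C*-probability space with faithful state $\rho$, every element $x$ has finitely many unitary conjugates whose average is exactly $\rho(x)1$. We deduce this from a criterion valid in all simple unital infinite dimensional C*-algebras. We also show that the uniform Dixmier property of a selfless C*-algebra holds at the optimal rate $1/N$, and that in the tracial case an element with nonzero real part can be made invertible by perturbing only its imaginary part.
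\end{abstract}

\maketitle

Dixmier proved in \cite{dixmier} that the closed convex hull of a unitary orbit in a von Neumann algebra always meets the center. Haagerup and Zsid\'o showed that a simple unital C*-algebra has the same property precisely when it has at most one tracial state \cite{HZ}. Archbold, Robert, and Tikuisis later studied the uniform version, where the number of unitaries depends only on the tolerance \cite{ART}. Any such theorem raises two questions: how many unitaries are needed, and is the closure needed at all? We address both for the selfless C*-probability spaces introduced by Robert in \cite{robert}.

Robert's structure theorem \cite[Theorem 3.1]{robert} says first that a selfless $(A,\rho)$ has the uniform Dixmier property. That is, there are $N\in\N$ and $\gamma<1$ such that each $x\in\ker\rho$ satisfies
\[
\Big\|\frac1N\sum_{i=1}^N u_ixu_i^*\Big\|\leq\gamma\|x\|
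\]
for suitable unitaries $u_i\in A$. The proof gives $N=5$ and $\gamma=2/\sqrt5$, and averaging over $N$ free unitaries gives $\gamma$ of order $N^{-1/2}$. The theorem says next that $A$ is purely infinite if $\rho$ is faithful and non-tracial, and has stable rank one and strict comparison if $\rho$ is a trace.

The scope of this theorem is now understood. Gould removed faithfulness from the non-tracial case \cite{gould}. Conversely, Ozawa showed that simple purely infinite C*-algebras are selfless \cite{ozawa}, and Robert showed the same for simple infinite dimensional C*-algebras with strict comparison by a unique trace \cite{robert2}. The tracial examples thus include the Jiang--Su algebra $\mathcal Z$, the UHF and irrational rotation algebras, all II$_1$ factors, and, by \cite{AGKP}, the algebras $C_r^*(\F_n)$ for $n\geq2$. The uniform Dixmier property has also been obtained for selfless W*-bundles \cite{JRW}. Our purpose is to sharpen the conclusions of the structure theorem.

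In Section \ref{exact_sec} we show that if $(A,\rho)$ is selfless and $\rho$ is faithful, then for each finite set $F\subseteq A$ and all sufficiently large $N$ there are unitaries such that
\[
\frac1N\sum_{i=1}^N u_ixu_i^*=\rho(x)1\qquad(x\in F).
\]
Faithfulness is necessary (Corollary \ref{exactselfless}). The closest earlier result is the theorem of Wen, Fang, and Yao, who obtain exact averaging in II$_1$ factors, even by the powers of a single unitary \cite{WFY}. Their averages come from finite partitions of the unit into projections, which $\mathcal Z$ and $C_r^*(\F_n)$ lack. We prove a more general statement (Theorem \ref{exactsimple}). In any simple unital infinite dimensional C*-algebra, a finite dimensional space of selfadjoint elements can be averaged exactly to zero if and only if it consists of finite sums of commutators and contains no nonzero positive element.

In Section \ref{number_sec} we count the unitaries. Every selfless $(A,\rho)$ has the uniform Dixmier property with
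\[
\gamma=C/N
\]
for all $N$, where $C$ is a universal constant, and none has it with $\gamma<1/N$ (Theorem \ref{rate} and Remark \ref{sharp}). When $\rho$ is a trace, a nonzero selfadjoint $x\in\ker\rho$ can be averaged exactly to zero as soon as $N\geq C\|x\|^2/\|x\|_2^2$. There is a similar bound for tuples (Theorem \ref{number}). This bound too is sharp up to the constant. We do not determine the best numerical constants.

In Section \ref{invertible_sec} we strengthen the stable rank one conclusion. If $(A,\tau)$ is selfless and tracial, and $a\in A$ is selfadjoint and nonzero, then $a+ib$ is invertible for a dense set of selfadjoint $b$ (Theorem \ref{realpart}). For $a=0$ this would be real rank zero, which fails in $\mathcal Z$.

The averaging results rest on Section \ref{sums_sec}. There we add conjugates of $x$ so as to obtain an element that acts as two different scalars on two hereditary subalgebras. Rotating one subalgebra into the other then produces all commutators, up to a fixed translation. The algebraic part of this argument follows the pattern of the work of Marcoux and Murphy \cite{MM} and of Chand and Robert \cite{CR2} on unitarily invariant sets. The additional difficulty here is that conjugates may be added but not subtracted.

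\section{Preliminaries on selflessness and commutators}

Throughout, $A$ is a unital C*-algebra. We write $\her(a)=\overline{aAa}$ for $a\in A_+$, and $\ball(D)$ for the closed unit ball of $D$. We denote by $[A,A]$ the linear span of the commutators, with no closure taken, and we set
\[
V=[A,A]\cap A_\sa,\qquad \CC=\{\re[a,b]:a,b\in\ball(A)\}.
\]
The set $\CC$ is invariant under unitary conjugation, and $t\CC\subseteq\CC$ for $t\in[-1,1]$.

For a tuple $x=(x_1,\dots,x_m)\in A_\sa^m$, put $\|x\|=\max_k\|x_k\|$. Tuples are multiplied by elements of $A$ entrywise, and vectors in $\R^m$ are regarded as tuples of scalars. Define $S_0(x)=\{0\}$ and
\[
S_N(x)=\Big\{\sum_{i=1}^N u_ixu_i^*: u_1,\dots,u_N\in A\text{ unitaries}\Big\}.
\]
Then $S_M(x)+S_N(x)=S_{M+N}(x)$, and $S_N(y)\subseteq S_{MN}(x)$ for $y\in S_M(x)$. Also, $S_N(Tx)=TS_N(x)$ for every linear map $T$ on $\R^m$.

We write $\precsim$ for Cuntz subequivalence and $d_\tau(a)=\lim_n\tau(a^{1/n})$ for the rank of $a\geq0$ under a trace $\tau$. We use the following standard facts without comment (see \cite{rordam}). If $a\precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+\precsim(b-\delta)_+$ for some $\delta>0$, and $(a-\epsilon)_+=r^*br$ for some $r$. In a simple C*-algebra, finitely many nonzero positive elements have a nonzero common lower bound for $\precsim$.

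Let $A\neq\C$ and let $\rho$ be a state with faithful GNS representation. By \cite[Theorem 2.6]{robert}, $(A,\rho)$ is selfless if and only if the diagonal embedding of $A$ into some ultrapower extends to a state preserving embedding of the reduced free product $A*C_r^*(\F_\infty)$. We may take this as the definition. In particular, $A$ is then infinite dimensional.

\begin{theorem}[{\cite[Theorem 3.1]{robert}, \cite{gould}}]\label{structure}
Let $(A,\rho)$ be selfless. Then $A$ is simple. If $\rho$ is not a trace, then $A$ is purely infinite. If $\rho$ is a trace, then it is faithful and is the only 2-quasitracial state, $A$ has stable rank one, and $d_\rho(a)<d_\rho(b)$ implies $a\precsim b$ for all $a,b\in(A\otimes\mathcal K)_+$.
\end{theorem}

\begin{lemma}\label{freesum}
Let $(A,\tau)$ be selfless and tracial, and let $x\in A_\sa^m$ have entries of trace zero. For $n\in\N$ and $\epsilon>0$ there is $y\in S_n(x)$ such that
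\[
\|y_k\|\leq\|x_k\|+2\sqrt n\,\|x_k\|_2+\epsilon\qquad(1\leq k\leq m).
\]
We may also require finitely many given joint moments of $y$ to be within $\epsilon$ of those of a sum of $n$ freely independent copies of $x$. In particular, $\|y_k\|_2$ can be made arbitrarily close to $\sqrt n\,\|x_k\|_2$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be free generators in $A*C_r^*(\F_\infty)$. The tuples $u_ixu_i^*$ are freely independent copies of $x$. By Voiculescu's inequality \cite{voiculescu}, their sum satisfies the norm estimate with $\epsilon=0$. Embed the free product in an ultrapower of $A$ and lift the $u_i$ to unitaries.
\end{proof}

\begin{proposition}\label{commutators}
Let $(A,\rho)$ be selfless.
\begin{enumerate}[(i)]
\item If $\rho$ is not a trace, then $[A,A]=A$.
\item If $\rho$ is a trace, then $[A,A]=\ker\rho$. Moreover, every contraction in $V$ is a sum of $K$ elements of $\CC$, where $K$ is a universal constant.
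\end{enumerate}
\end{proposition}

\begin{proof}
(i) This holds in every unital C*-algebra without tracial states \cite{pop}.

(ii) Ng and Robert prove the following in \cite{NR}. Suppose that the Cuntz semigroup of a C*-algebra is almost unperforated and almost divisible, and that its lower semicontinuous 2-quasitraces are traces. Then each element $h$ on which all bounded traces vanish is a sum of seven commutators $[a_i,b_i]$, with $\|a_i\|\|b_i\|$ at most a universal multiple of $\|h\|$.

By Theorem \ref{structure}, only almost divisibility needs checking. Since $A$ is infinite dimensional, it has nonzero positive elements of arbitrarily small rank, so the values of $d_\rho$ are dense in $(0,\infty)$. Given Cuntz classes $s'\ll s\neq0$ and $n\in\N$, choose a class $t$ with $d_\rho(s')/(n+1)<d_\rho(t)<d_\rho(s)/n$. Then $nt\leq s$ and $s'\leq(n+1)t$.
\end{proof}

In a general C*-algebra the number of commutators cannot be bounded, but the following substitute is available. The use of weak amenability for this purpose is due to Ozawa \cite{ozawadixmier}.

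\begin{lemma}\label{weakamen}
For every $A$ there is $c>0$ with the following property. If $r,r'\in V$ and $\|r\|\leq c$, then $Lr+r'$ is a sum of $L$ elements of $\CC$ for all sufficiently large $L\in\N$.
\end{lemma}

\begin{proof}
For $r\in[A,A]$, let $\nu(r)$ be the infimum of $\sum_j\|a_j\|\|b_j\|$ over all finite decompositions $r=\sum_j[a_j,b_j]$. Let $\phi$ be a linear functional on $[A,A]$ with $|\phi|\leq\nu$. By the identity
\begin{equation}\label{leibniz}
[aa',b]=[a,a'b]+[a',ba],
\end{equation}
the formula $\partial(a)(b)=\phi([a,b])$ defines a derivation $\partial\colon A\to A^*$ of norm at most 1. Haagerup proved that every bounded derivation from a C*-algebra into its dual is inner \cite{haagerup}. By the open mapping theorem, $\phi$ therefore agrees on $[A,A]$ with some $\psi\in A^*$ with $\|\psi\|\leq M$, where $M>0$ depends only on $A$. The Hahn--Banach theorem gives $\nu(r)\leq M\|r\|$.

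Put $c=1/(2M)$. If $r\in V$ and $\|r\|\leq c$, then $r$ is a finite sum $\sum_jt_jc_j$ with $c_j\in\CC$, $t_j>0$, and $\sum_jt_j<1$. Thus $Lr$ is a sum of $\sum_j\lceil Lt_j\rceil$ elements of $\CC$, while $r'$ is a sum of a fixed number of them. The total is at most $L$ for large $L$, and $0\in\CC$.
\end{proof}

Finally, we need the simple case of Chand and Robert's theorem on simultaneous approximate averaging.

\begin{theorem}[\cite{CR}]\label{approximate}
Let $A$ be simple and let $x\in A_\sa^m$. Suppose that the entries of $x$ lie in $\overline{[A,A]}$, and that some state vanishes on all of them. Then for every $\epsilon>0$ there are $N\in\N$ and $y\in S_N(x)$ with $\|y\|<\epsilon N$.
\end{theorem}

\section{Sums of unitary conjugates}\label{sums_sec}

In this section $A$ need not be simple. We begin by producing sums of conjugates that act as scalars on hereditary subalgebras.

\begin{lemma}\label{isotropic}
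Let $y\in A_\sa$ and $p,g\in A_+$. Suppose that $g\precsim(pyp)_+$ and $g\precsim(pyp)_-$. For every $\epsilon>0$ there is a positive $h\in\her(p)$ such that $hyh=0$ and $(g-\epsilon)_+\precsim h$.
\end{lemma}

\begin{proof}
Put $t=pyp$ and choose $r_\pm$ with $r_\pm^*t_\pm^3r_\pm=(g-\epsilon)_+$. Let $\eta=t_+r_++t_-r_-$ and $h=p\eta\eta^*p$. Then $\eta^*t\eta=0$, so $hyh=0$. Moreover,
\[
(g-\epsilon)_+=r_+^*t_+t\eta=(r_+^*t_+py)\,p\eta .
\]
Hence $(g-\epsilon)_+\precsim\eta^*p^2\eta$, and the latter element is Cuntz equivalent to $h$.
\end{proof}

\begin{lemma}\label{reflection}
Let $y\in A_\sa$ and $h\in A_+$ satisfy $hyh=0$. For every $\delta>0$ there is a unitary $u\in1+\her(h)$ such that $(y+uyu^*)(h-\delta)_+=0$.
\end{lemma}

\begin{proof}
Let $u=\exp(i\pi f(h))$, where $f(t)=\min(t/\delta,1)$, and let $h'=(h-\delta)_+$. Then $u^*h'=-h'$. Since $hyh'=0$, we also have $uyh'=yh'$. Thus $uyu^*h'=-yh'$.
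\end{proof}

\begin{lemma}\label{twovalues}
Let $t_1<t_0<t_2$, and let $f_1,\dots,f_4\geq0$ be continuous functions whose sets of positivity are the four components of $\R\setminus\{t_1,t_0,t_2\}$. Let $x\in A_\sa^m$ and $g\in A_+$ satisfy $g\precsim f_j(x_1)$ for all $j$. For every $\epsilon>0$ there are $z\in S_2(x)$ and $h_1,h_2\in A_+$ such that
\[
z_1h_i=2t_ih_i\quad\text{and}\quad(g-\epsilon)_+\precsim h_i\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Let $p_1=(t_0-x_1)_+$ and $p_2=(x_1-t_0)_+$. The positive and negative parts of the two elements $p_i(x_1-t_i)p_i$ are Cuntz equivalent to the four elements $f_j(x_1)$. Lemma \ref{isotropic} gives positive $h_i'\in\her(p_i)$ with $h_i'(x_1-t_i)h_i'=0$ and $(g-\epsilon/2)_+\precsim h_i'$. Choose $\delta>0$ such that $(g-\epsilon)_+\precsim h_i:=(h_i'-\delta)_+$ for $i=1,2$.

Let $u_i\in1+\her(p_i)$ be given by Lemma \ref{reflection} for $x_1-t_i$ and $h_i'$, and put $u=u_1u_2$. The algebras $\her(p_1)$ and $\her(p_2)$ are orthogonal, and each is invariant under multiplication by $x_1$. Hence $ux_1u^*h_i=u_ix_1u_i^*h_i$, and $z=x+uxu^*$ is as required.
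\end{proof}

The next proposition is the main step. What matters in it is that $n$ and $\beta$ do not depend on the commutator.

\begin{proposition}\label{absorb}
Let $z\in A_\sa^m$, and let $\lambda,\mu\in\R^m$ be distinct. Suppose that there is a full element $v\in A$ such that $vz=\lambda v$ and $zv=\mu v$. Then there are $n\in\N$ and $\beta\in A_\sa^m$ such that
\[
\beta+(\lambda-\mu)c\in S_n(z)\qquad\text{for all }c\in\CC.
\]
\end{proposition}

\begin{proof}
Call a set $B\subseteq A$ \emph{absorbed} if there are $n$ and $\beta$ such that
\[
\beta+(\lambda-\mu)\re(\zeta b)\in S_n(z)\qquad(b\in B,\ \zeta\in\C,\ |\zeta|\leq1).
\]
Subsets of absorbed sets are absorbed. If $B$ and $B'$ are absorbed, then so are $B+B'$, $B^*$, $tB$ for each $t\in\C$, and $uBu^*$ for each unitary $u$. We must show that the set of commutators of contractions is absorbed.

Computing $vzv$ in two ways gives $v^2=0$. Also, $z$ commutes with $|v|$. Choose $\delta>0$ such that $(|v|-4\delta)_+$ is full. For $j=0,1,2,3$, let $\phi_j$ be 0 on $[0,j\delta]$, 1 on $[(j+1)\delta,\infty)$, and linear in between. Put $e_j=\phi_j(|v|)$. Multiplying $v$ on the right by a continuous function of $|v|$, we may assume that $v^*v=e_0^2$. Set
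\[
D=\her(e_1),\qquad D'=\her(e_2).
\]
Then $v^*v$ is a unit for $D$, $e_1$ is a unit for $D'$, and $e_2e_3=e_3$. Since $e_3$ is full, there are finitely many $q_i\in Ae_3$ with $\sum_iq_iq_i^*=1$.

\emph{Step 1: The set $v\ball(D)$ and the set of commutators of contractions in $D$ are absorbed.}
Identify $M_2(D)$ with a subalgebra of $A$ through
\[
(d_{ij})\mapsto d_{11}+d_{12}v^*+vd_{21}+vd_{22}v^*.
\]
On this subalgebra $z$ acts, from either side, as $\mathrm{diag}(\lambda,\mu)$. The unitary $W=\exp(\frac\pi2(v-v^*))$ satisfies $Wd=vd$ and $Wvd=-d$ for $d\in D$. So $z'=WzW^*$ acts as $\mathrm{diag}(\mu,\lambda)$. For $y\in\ball(D)$ define
\begin{align*}
u_y&=\begin{pmatrix}(1-y^*y)^{1/2}&-y^*\\ y&(1-yy^*)^{1/2}\end{pmatrix},\\
\Delta(y)&=\begin{pmatrix}-y^*y&(1-y^*y)^{1/2}y^*\\ y(1-y^*y)^{1/2}&yy^*\end{pmatrix}.
\end{align*}
We regard $u_y$ as a unitary in $1+M_2(D)\subseteq A$. Then
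\[
u_yzu_y^*=z+(\lambda-\mu)\Delta(y),\qquad u_yz'u_y^*=z'-(\lambda-\mu)\Delta(y).
\]
Consequently,
\begin{equation}\label{difference}
z+z'+(\lambda-\mu)(\Delta(y)-\Delta(y'))\in S_2(z)\qquad(y,y'\in\ball(D)).
\end{equation}

Given $d\in\ball(D)$, let $y=d(2+2(1-d^*d)^{1/2})^{-1/2}$. Then $2y(1-y^*y)^{1/2}=d$, so $\Delta(y)-\Delta(-y)=2\re(vd)$. By \eqref{difference}, $v\ball(D)$ is absorbed.

Given selfadjoint $h,h'\in\ball(D)$, let $y=(h+ih')/2$. Then
\[
\Delta(y)+\Delta(-y)-\Delta(|y^*|)-\Delta(-|y^*|)=2[y,y^*]=-i[h,h'].
\]
Two applications of \eqref{difference} show that the commutators $[h,h']$ form an absorbed set. A commutator of contractions in $D$ is a combination of four of these, with fixed coefficients.

\emph{Step 2: If $w\in A$ and $e_2w=0$, then $w\ball(D')$ is absorbed.}
The element $wv^*$ belongs to the C*-algebra $E=\{a:e_2a=ae_2=0\}$. Write it as a finite linear combination $\sum_j\alpha_ju_j$ of unitaries $u_j\in1+E$. For $d\in D'$ we have $du_j^*=d$, and so
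\[
wd=wv^*vd=\sum_j\alpha_ju_j(vd)u_j^*.
\]
The $\alpha_j$ and $u_j$ do not depend on $d$, so Step 1 applies.

\emph{Step 3: For each $h\in A$, the set $[h,\ball(A)]$ is absorbed.}
Let $\mathcal S$ be the set of $h$ for which this is true. It is a $*$-subalgebra of $A$ by \eqref{leibniz}, and it is invariant under unitary conjugation. For $h\in D'$ and $a\in\ball(A)$,
\[
[h,a]=[h,e_1ae_1]+ha(1-e_1)-(1-e_1)ah.
\]
As $a$ varies, the first term ranges in an absorbed set by Step 1. So does the third, by Step 2 and the formula
\[
(1-e_1)ah=\sum_i\big((1-e_1)q_i\big)(q_i^*ah),
\]
in which $q_i^*ah$ ranges in a bounded subset of $D'$. The second term is handled by taking adjoints. Thus $D'\subseteq\mathcal S$.

Let $u$ be a unitary with $\|u-1\|<1$. Then $r=1+e_2(u-1)e_2$ is invertible and $e_3r=e_3ue_2$. Hence $e_3=e_3ud$, where $d=e_2r^{-1}\in D'$. It follows that $e_3u^*=e_3(udu^*)\in\mathcal S$. Such unitaries span $A$, so $e_3A\subseteq\mathcal S$. Now every $h=\sum_iq_i(q_i^*h)$ belongs to $\mathcal S$.

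\emph{Step 4: Conclusion.}
For $a,b\in\ball(A)$, put $a_{ij}=q_i^*aq_j$ and $b_{ij}=q_i^*bq_j$. These are contractions in $D$, and
\[
[a,b]=\sum_i\big[q_i,\,q_i^*[a,b]\big]+\sum_{i,j}[a_{ij},b_{ji}].
\]
The first sum ranges in an absorbed set by Step 3, and the second by Step 1.
\end{proof}

\section{Exact averaging}\label{exact_sec}

\begin{lemma}\label{joint}
Let $A$ be simple and infinite dimensional, and let $x\in A_\sa^m$ with $x_1$ not a scalar. Then for some $n$ there is $z\in S_n(x)$ satisfying the hypotheses of Proposition \ref{absorb}.
\end{lemma}

\begin{proof}
We first arrange that $x_1$ has at least four points in its spectrum. Suppose that it has fewer, and represent $A$ irreducibly. Then $x_1$ has distinct eigenvalues $s,t$. Their eigenspaces are infinite dimensional, since $A$ contains no nonzero compact operators. Choose orthonormal eigenvectors $\xi_1,\xi_2$ for $s$ and $\eta_1,\eta_2$ for $t$. By Kadison's transitivity theorem, some unitary $u\in A$ fixes $\xi_1,\eta_1$ and rotates the plane spanned by $\xi_2,\eta_2$ through $\pi/4$. Then $x_1+ux_1u^*$ has the four eigenvalues $2s$, $2t$, and $s+t\pm(s-t)/\sqrt2$. Replace $x$ by $x+uxu^*$.

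By simplicity, Lemma \ref{twovalues} now applies with some $g\neq0$. We obtain a sum $z$ of conjugates of $x$ and nonzero $h_1,h_2\in A_+$ on which $z_1$ acts as two different scalars. In particular, $h_1h_2=0$.

Fix an index $k>1$ and $i\in\{1,2\}$, and consider $y(t)=h_i(z_k-t)h_i$ for $t\in\R$. The sets $\{t:y(t)\geq0\}$ and $\{t:y(t)\leq0\}$ are closed and nonempty. Since $\R$ is connected, there is $t$ for which either $y(t)=0$ or both $y(t)_+$ and $y(t)_-$ are nonzero. In either case there is a nonzero positive $h\in\her(h_i)$ with $h(z_k-t)h=0$; in the second case use Lemma \ref{isotropic}.

Take $0<\delta<\|h\|$, and let $u$ be given by Lemma \ref{reflection} for $z_k-t$ and $h$. Replace $z$ by $z+uzu^*$ and $h_i$ by $(h-\delta)_+$. Now $z_k$ acts as a scalar on $h_i$. An entry that acted as a scalar on the old $h_i$ commutes with $u$, and $u$ fixes the other one of $h_1,h_2$. Hence all the scalar actions obtained earlier persist, with the scalars doubled.

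After doing this for every $k$ and $i$, we have $zh_1=\lambda h_1$ and $zh_2=\mu h_2$ with $\lambda\neq\mu$ in $\R^m$. By simplicity, $h_2Ah_1$ contains a nonzero element $v$, and $v$ is full.
\end{proof}

\begin{lemma}\label{translate}
Let $A$ be simple and infinite dimensional. Let $x\in A_\sa^m$ be such that $1,x_1,\dots,x_m$ are linearly independent. Then $S_n(x)$ contains a translate of $\CC^m$ for some $n$.
\end{lemma}

\begin{proof}
A linear map on $\R^m$ carries $\CC^m$ into a sum of finitely many copies of $\CC^m$. So the statement is unaffected by an invertible linear change of the tuple $x$. By Lemma \ref{joint} and Proposition \ref{absorb}, after such a change we have
\begin{equation}\label{lastentry}
\beta''+(\{0\}^{m-1}\times\CC)\subseteq S_{n''}(x)
\end{equation}
for some $\beta''$ and $n''$. This settles the case $m=1$.

For $m>1$, assume by induction that $\beta'+\CC^{m-1}\subseteq S_{n'}(x_1,\dots,x_{m-1})$. Given $c\in\CC^m$, choose $y\in S_{n'}(x)$ with $y_k=\beta_k'+c_k$ for $k<m$. Since $x_m-ux_mu^*=[x_mu^*,u]$, the element $n'x_m+c_m-y_m$ is a sum of $l=n'\lceil\|x_m\|\rceil+1$ elements of $\CC$. Using \eqref{lastentry} $l$ times, we get
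\[
(\beta',n'x_m)+l\beta''+c\in S_{n'+ln''}(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{exactsimple}
Let $A$ be a simple, unital, infinite dimensional C*-algebra. Let $x\in A_\sa^m$ have linearly independent entries, and let $E$ be their real span. The following are equivalent:
\begin{enumerate}[(i)]
\item $0\in S_N(x)$ for some $N\geq1$.
\item $E\subseteq[A,A]$ and $E\cap A_+=\{0\}$.
\item There is $\epsilon>0$ such that each $b\in V^m$ with $\|b\|\leq\epsilon$ belongs to $\frac1NS_N(x)$ for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) implies (i). Take $b=0$.

(i) implies (ii). We have $\sum_iu_iyu_i^*=0$ for all $y\in E$. This is impossible for a nonzero positive $y$. It also gives $Ny=\sum_i[yu_i^*,u_i]$.

(ii) implies (iii). Since $1\notin E$, Lemma \ref{translate} gives $\beta+\CC^m\subseteq S_n(x)$. In particular $\beta\in S_n(x)\subseteq V^m$. For each unit vector $\theta\in\R^m$, the minimum of the spectrum of $\sum_k\theta_kx_k$ is negative. By compactness, these minima are bounded away from 0. Replace $\beta$ by $\beta+qx$ and $n$ by $n+q$, for a large $q\in\N$. Then $\sum_k\theta_k\beta_k$ is not positive for any $\theta\neq0$. By separation in $\R^m$, some state vanishes on all the $\beta_k$.

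Let $c$ be as in Lemma \ref{weakamen}. Theorem \ref{approximate} gives $l\in\N$ and $\beta'\in S_l(\beta)$ with $\|\beta'\|\leq cl/2$. Put $d=ln$. Since $\CC^m$ is invariant under conjugation, $S_d(x)$ contains $\beta'$ plus any sum of $l$ elements of $\CC^m$.

Let $b\in V^m$ with $\|b\|\leq\epsilon:=c/(2n)$. Write $N=Ld+r$ with $0\leq r<d$. Then
\[
Nb-rx-L\beta'=Ll\cdot\frac{db-\beta'}{l}+r(b-x),\qquad\Big\|\frac{db-\beta'}{l}\Big\|\leq c.
\]
There are only finitely many values of $r$. So by Lemma \ref{weakamen}, for all large $N$ the left-hand side is a sum of $Ll$ elements of $\CC^m$. Thus $Nb\in rx+S_{Ld}(x)\subseteq S_N(x)$.
\end{proof}

\begin{corollary}\label{exactselfless}
Let $(A,\rho)$ be selfless. The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho$ is faithful.
\item For every finite set $F\subseteq A$ and all sufficiently large $N$, there are unitaries $u_1,\dots,u_N\in A$ such that
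\[
\frac1N\sum_{i=1}^Nu_ixu_i^*=\rho(x)1\qquad(x\in F).
\]
\end{enumerate}
In particular, (ii) holds whenever $\rho$ is a trace.
\end{corollary}

\begin{proof}
Suppose that $\rho$ is faithful. Let $E$ be the real span of the real and imaginary parts of the elements $x-\rho(x)1$, for $x\in F$. Then $E\cap A_+=\{0\}$, and $E\subseteq[A,A]$ by Proposition \ref{commutators}. If $E\neq0$, apply Theorem \ref{exactsimple} to a basis of $E$. Conversely, no average of conjugates of a nonzero positive element is zero.
\end{proof}

\begin{remark}
Let $A$ be simple and infinite dimensional with a unique trace $\tau$. By Theorem \ref{exactsimple}, every $x\in A$ can be averaged exactly to $\tau(x)1$ if and only if $[A,A]=\ker\tau$. Robert constructed such an algebra in which the sums of $m$ commutators fail to be dense in $\ker\tau$ for every $m$ \cite{robertcomm}. There $[A,A]\neq\ker\tau$, by Baire's theorem. Thus the closure cannot be dropped from the Haagerup--Zsid\'o theorem in general.
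\end{remark}

\section{The number of unitaries}\label{number_sec}

Recall that if $(A,\tau)$ is selfless and tracial, then $V$ is the space of selfadjoint elements of trace zero.

\begin{theorem}\label{number}
For each $m\in\N$ there is a constant $C_m$ with the following property. Let $(A,\tau)$ be selfless and tracial. Let $x\in V^m$ have entries that are orthonormal in $L^2(A,\tau)$, and suppose that $\|x\|\leq R$. If $N\geq C_mR^2$, then $\frac1NS_N(x)$ contains every $b\in V^m$ with $\|b\|\leq1/(C_mR)$. In particular, $0\in S_N(x)$.
\end{theorem}

\begin{proof}
Call $y\in V^m$ \emph{$\delta$-semicircular} if $\|y\|\leq4$ and its joint moments of order at most $1/\delta$ are within $\delta$ of those of a free semicircular family of variance 1. Let $T(m)$ denote the assertion of the theorem. We prove it together with the following assertion $P(m)$.

\begin{quote}
There are $\delta_m>0$ and $n_m\in\N$, independent of $(A,\tau)$, such that $S_{n_m}(y)$ contains a closed ball of $V^m$ of radius 1 whenever $y$ is $\delta_m$-semicircular.
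\end{quote}

\emph{Proof of $P(1)$.}
Let $f_1,\dots,f_4$ be as in Lemma \ref{twovalues} for the points $-1,0,1$. Each of the four intervals has semicircular measure greater than $1/6$. Fix a continuous $f\colon\R\to[0,1]$ whose semicircular integral exceeds $1/10$ and whose closed support has semicircular measure less than $1/6$. If $\delta_1$ is small enough and $y$ is $\delta_1$-semicircular, then $g=f(y)$ satisfies
\[
\tau(g)>\tfrac1{10},\qquad d_\tau(g)<\tfrac16<d_\tau(f_j(y))\quad(1\leq j\leq4).
\]
Thus $g\precsim f_j(y)$. Apply Lemma \ref{twovalues} with $\epsilon=1/40$ to get $z\in S_2(y)$ and $h_1,h_2$. Choose $w_i\in\overline{h_iA}$ with $w_i^*w_i=(g-\frac1{20})_+$, and put $v=w_2w_1^*$. Then $\|v\|\leq1$ and
\[
vz=-2v,\qquad zv=2v,\qquad\tau(v^*v)=\tau\big((g-\tfrac1{20})_+^2\big)\geq\tfrac1{400}.
\]
The element $e=(v^*v-\frac1{800})_+$ has $d_\tau(e)\geq\frac1{800}$, so $1\precsim e\otimes1_{801}$. Hence there are $r_1,\dots,r_{801}\in\overline{eA}$ with
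\begin{equation}\label{uniformlyfull}
1=\sum_ir_i^*r_i\leq800\sum_ir_i^*v^*vr_i.
\end{equation}

We claim that $S_n(y)$ contains a translate of $\CC$ for some $n$ independent of $A$ and $y$. If this holds for one $n$, it holds for all larger $n$. So if the claim fails, there are algebras $A^{(j)}$ and $\delta_1$-semicircular elements $y^{(j)}$ for which it fails with $n=j$. Form $z^{(j)}$ and $v^{(j)}$ as above. These bounded sequences define elements $z$ and $v$ of $\prod_jA^{(j)}$, and $v$ is full by \eqref{uniformlyfull}. Apply Proposition \ref{absorb} in the product and pass to the coordinates. This gives one $n$ that works for all $j$, a contradiction. The claim and Proposition \ref{commutators}(ii) give $P(1)$, with $n_1=Kn$.

\emph{$P(m)$ implies $T(m)$.}
Note that $R\geq1$. The entries of $x$ are centered, and their joint moments of order $j\geq2$ are at most $R^{j-2}$ in absolute value. By the moment-cumulant formula, their free cumulants of order $j$ are at most $c_jR^{j-2}$ in absolute value, with $c_j$ depending only on $j$. Consider the sum of $n$ free copies of $x$, divided by $\sqrt n$. Its covariance is the identity, and its cumulants of order $j\geq3$ are bounded by $c_j(R/\sqrt n)^{j-2}$.

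Take $n=\lceil MR^2\rceil$, where $M\geq1$ is large and depends only on $m$. By the preceding estimate and Lemma \ref{freesum}, the set $n^{-1/2}S_n(x)$ contains a $\delta_m$-semicircular tuple. Put $d=n_mn$. By $P(m)$, the set $S_d(x)$ contains a ball of $V^m$ of radius $\sqrt n$, whose center $\beta$ satisfies $\|\beta\|\leq4n_m\sqrt n$.

Write $N=Ld+r$ with $L\geq1$ and $0\leq r<d$. Lemma \ref{freesum} gives $\beta'\in S_L(\beta)$ and $x'\in S_r(x)$ with
\[
\|\beta'\|\leq16n_m\sqrt{Ln},\qquad\|x'\|\leq4\sqrt{n_mn}.
\]
The set $S_N(x)$ contains the ball of radius $L\sqrt n$ about $\beta'+x'$. If $L\geq(40n_m)^2$, it therefore contains the ball about 0 of radius
\[
\frac{L\sqrt n}{2}\geq\frac{N}{4n_m\sqrt n}.
\]
Since $n\leq2MR^2$, this proves $T(m)$.

\emph{For $m\geq2$, $T(1)$ and $T(m-1)$ imply $P(m)$.}
Let $y\in V^m$ be $\delta$-semicircular, with $\delta$ small. The Gram matrix of $y_1,\dots,y_{m-1}$ is close to the identity. Applying $T(m-1)$ to their orthonormalization, we find $C\in\N$, depending only on $m$, with this property:
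\begin{quote}
$(*)$\quad If $s\in\N$, $b\in V^{m-1}$, and $\|b\|\leq s$, then $b$ forms the first $m-1$ entries of some element of $S_{Cs}(y)$.
\end{quote}

Fix $L\in\N$ with $L^{3/2}/3\geq36CL+1$. Fix a continuous function $\phi$ from $\R$ to the unit circle that carries the semicircular law to Haar measure. Put $u=\phi(y_m)$ and
\[
y'=\sum_{j=1}^Lu^jyu^{-j}.
\]
Then $\|y'\|\leq4L$ and $y_m'=Ly_m$. If $y$ were exactly a free semicircular family, the elements $u^jy_ku^{-j}$, $1\leq j\leq L$, would be orthonormal for each $k<m$. Approximating $\phi$ by polynomials on $[-4,4]$, we see that for small enough $\delta$,
\[
\|y_k'\|_2\leq2\sqrt L\quad(k<m),\qquad\|y_m'\|_2\geq L/2.
\]
Lemma \ref{freesum} gives $y''\in S_L(y')$ with $\|y_k''\|\leq9L$ for $k<m$ and $\|y_m''\|_2\geq L^{3/2}/3$. By $(*)$, we can cancel the first $m-1$ entries of $y''$ by adding an element of $S_{9CL}(y)$, whose norm is at most $36CL$. With $n'=L^2+9CL$, we obtain
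\[
(0,\dots,0,t)\in S_{n'}(y),\qquad\|t\|_2\geq1,\quad\|t\|\leq4n'.
\]
By $T(1)$ there is $n''$, depending only on $m$, such that $S_{n''}(t)$ contains the ball of $V$ of radius $1+4C$ about 0.

Now let $b\in V^m$ with $\|b\|\leq1$. By $(*)$, some element of $S_C(y)$ agrees with $b$ in the first $m-1$ entries. Its last entry differs from $b_m$ by at most $1+4C$. Hence $b\in S_{C+n'n''}(y)$, which proves $P(m)$.
\end{proof}

For example, let $p$ be a projection with $0<\tau(p)\leq1/2$. For every $N\geq C_1/\tau(p)$, there are $N$ projections unitarily equivalent to $p$ whose sum is a scalar. This is impossible for $1\leq N<1/\tau(p)$.

\begin{theorem}\label{rate}
For each $m\in\N$ there is a constant $K_m$ with the following property. If $(A,\rho)$ is selfless and $x\in A_\sa^m$ has its entries in $\ker\rho$, then for every $N$ the set $S_N(x)$ contains an element of norm at most $K_m\|x\|$.

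In particular, for every $x\in\ker\rho$ and $N\in\N$ there are unitaries $u_1,\dots,u_N\in A$ such that
\[
\Big\|\frac1N\sum_{i=1}^Nu_ixu_i^*\Big\|\leq\frac{2K_2}{N}\|x\|.
\]
\end{theorem}

\begin{proof}
The second assertion is the first one applied to the real and imaginary parts. To prove the first, we may assume that $\|x\|=1$.

Suppose that $\rho$ is a trace. We use induction on $m$, starting from the empty tuple and $K_0=0$. Order the entries so that $\sigma=\|x_1\|_2$ is the largest of their 2-norms, and let $n=\lceil\sigma^{-2}\rceil\leq2\sigma^{-2}$. Lemma \ref{freesum} gives $y\in S_n(x)$ with $\|y\|\leq4$ and $\|y_1\|_2\geq1/2$. Put $l=\lceil64C_1\rceil$. By Theorem \ref{number}, applied to $y_1/\|y_1\|_2$, there is $y'\in S_l(y)$ with $y_1'=0$. Clearly $\|y'\|\leq4l$.

Write $N=qln+r$ with $0\leq r<ln$. By induction, $S_q(y')$ contains an element of norm at most $4lK_{m-1}$. By Lemma \ref{freesum}, $S_r(x)$ contains an element of norm at most $2+2\sqrt{2l}$. Their sum lies in $S_N(x)$, and its norm is bounded in terms of $m$ alone.

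Suppose now that $\rho$ is not a trace, so that $A$ is simple and purely infinite. Let $0<\epsilon<1$. By Glimm's lemma, $\rho$ is a weak* limit of pure states. It can therefore be excised \cite{AAP}: there is a positive $h$ of norm one with $\|hxh\|<\epsilon$. Choose a projection $p\neq0,1$ in $\her((h-1+\epsilon)_+)$. Then $\|pxp\|\leq3\epsilon$. Conjugating by $2p-1$, we see that $S_2(x)$ contains an element within $6\epsilon$ of $2(1-p)x(1-p)$.

In a simple purely infinite C*-algebra, equivalent projections other than 0 and 1 are unitarily equivalent \cite{cuntz}. So $1-p$ has $\lfloor N/2\rfloor$ mutually orthogonal unitary conjugates. Add the corresponding conjugates of the element just found, together with one more copy of $x$ if $N$ is odd. The result lies in $S_N(x)$ and has norm at most $3+3N\epsilon$. This is at most 4 for small $\epsilon$.
\end{proof}

\begin{remark}\label{sharp}
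Both theorems are sharp up to the constants, in every algebra to which they apply. Let $e$ be positive of norm one, and put $x=e-\rho(e)1$. Then $\|x\|\leq1$, and every element of $S_N(x)$ has norm at least $1-N\rho(e)$. Since $A$ is infinite dimensional, $\rho(e)$ can be made arbitrarily small. So the uniform Dixmier property never holds with $\gamma<1/N$.

If $\rho$ is a trace and $0<t\leq1/4$, we can choose $e$ with $\rho(e)\leq t$ and $\rho(e^2)\geq t/2$. Indeed, take a suitable function of a unitary whose distribution is close to Haar measure. Then $R=\|x\|/\|x\|_2$ satisfies $1/(2t)\leq R^2\leq4/t$, and $0\in S_N(x)$ forces $N\geq1/t\geq R^2/4$.
\end{remark}

\begin{question}
Let $\gamma_N$ be the infimum of the $\gamma$ for which a given selfless $(A,\rho)$ has the uniform Dixmier property with $N$ unitaries. We have shown that $1\leq N\gamma_N\leq2K_2$ for large $N$. Does $N\gamma_N$ tend to 1?
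\end{question}

\section{Invertible elements with a prescribed real part}\label{invertible_sec}

We first record a consequence of stable rank one.

\begin{lemma}\label{twosided}
Let $A$ have stable rank one. Let $x,f\in A$ satisfy $Ax+Af=A$ and $xA+fA=A$. Then there are arbitrarily small $z\in A$ such that $x+fzf$ is invertible.
\end{lemma}

\begin{proof}
We use the following familiar fact, and its left-handed version: if $\alpha A+\beta A=A$, then $\alpha+\beta z$ is invertible for some arbitrarily small $z$. To see this, write $\alpha r+\beta s=1$ and choose a small $e$ with $\alpha+e$ invertible. Then
\[
\alpha+\beta se(1+re)^{-1}=(\alpha+e)(1+re)^{-1}.
\]

Choose $t$ such that $w=x+tf$ is invertible, and put $c=fw^{-1}$. Then
\[
x+fzf=\big(1-(t-fz)c\big)w.
\]
This is invertible if and only if $1-c(t-fz)=(1-ct)+cfz$ is invertible. It therefore suffices to check that $(1-ct)A+cfA=A$. Since $x=(1-tc)w$, we can write $(1-tc)r+fs=1$. Multiplying by $c$ on the left and by $t$ on the right, we obtain
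\[
(1-ct)(1+crt)+cfst=1.\qedhere
\]
\end{proof}

\begin{theorem}\label{realpart}
Let $(A,\tau)$ be selfless and tracial, and let $a\in A_\sa$ be nonzero. Then the set of $b\in A_\sa$ for which $a+ib$ is invertible is open and dense in $A_\sa$.
\end{theorem}

\begin{proof}
Only density needs proof. Changing signs if necessary, assume that $a_+\neq0$. Let $\phi\colon\R\to[0,1]$ be continuous, compactly supported in $(0,\infty)$, and equal to 1 near the maximum of the spectrum of $a$. Put $f=\phi(a)$. Since $\tau$ is faithful, $d_\tau(1-f)<1$.

We claim that the open set
\[
O=\{b\in A_\sa:(a+ib)^*(a+ib)+f^2\text{ is invertible}\}
\]
is dense. Let $b\in A_\sa$ and $x=a+ib$. For $s\in\R$, let $q_s$ be the kernel projection of $x+is$ in the finite von Neumann algebra $\pi_\tau(A)''$. For distinct $s_1,\dots,s_n$, the product $\prod_{j<n}(x+is_j)$ vanishes on $\bigvee_{j<n}q_{s_j}$ and acts as a nonzero scalar on $q_{s_n}$. So these two projections have zero infimum. It follows that $\sum_s\tau(q_s)\leq1$. After adding an arbitrarily small scalar to $b$, we may thus assume that $q_0=0$.

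We can now choose $0<\delta<1$ and a continuous function $\psi$ with values in $[0,1]$, equal to 1 on $[0,\delta]$, such that $k=\psi(|x|)$ satisfies
\[
2d_\tau(k)<1-d_\tau(1-f).
\]
Let $0<t<\delta/4$ and $\eta=t/9$. Put $c=x(1-f)^2x^*+k^2$ and $g=(\eta^2-c)_+$. Then
\[
d_\tau(g)\geq1-d_\tau(c)\geq1-d_\tau(1-f)-d_\tau(k)>d_\tau(k).
\]
By strict comparison, there is $v\in\overline{gA}$ with $v^*v=(k-\frac12)_+$. Since $v^*cv\leq\eta^2$, the contraction $w=vk$ satisfies
\[
\|w^*x(1-f)\|\leq\eta,\qquad\|w^2\|\leq\eta.
\]
Moreover, $w^*w$ is a function of $|x|$ that equals $1/2$ on $[0,\delta]$.

Suppose that $b+t(w+w^*)\notin O$. Then in some representation of $A$ there is a unit vector $\xi$ such that
\[
f\xi=0,\qquad x\xi=-it(w+w^*)\xi.
\]
In particular $\|x\xi\|\leq\delta/2$. The component of $\xi$ in the spectral subspace of $|x|$ for $[0,\delta]$ therefore has norm at least $1/2$, and $\|w^*w\xi\|\geq1/4$. Applying $w^*$ to the second equation gives
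\[
t/4\leq t\|w^*w\xi\|\leq\|w^*x(1-f)\xi\|+t\|w^2\|\leq2\eta,
\]
which is false. As $t$ is arbitrarily small, the claim follows.

The set $O\cap(-O)$ is then dense as well. Let $b$ belong to it and put $x=a+ib$. Both $x^*x+f^2$ and $xx^*+f^2$ are invertible. By Lemma \ref{twosided}, $x+fzf$ is invertible for some arbitrarily small $z$.

It remains to restore the real part. Let $f'$ be obtained by applying the function $\phi(s)/s$ to $a$, so that $af'=f$. For small $z$, the contraction mapping principle gives a selfadjoint $r$ such that $\|r\|\leq\|z\|$ and $2r+rff'r=\re z$. The element $y=1+f'rf$ is close to 1, and
\[
y^*ay=a+f(2r+rff'r)f=\re(x+fzf).
\]
Thus $(y^*)^{-1}(x+fzf)y^{-1}$ is invertible and has real part $a$. It tends to $x$ as $z\to0$.
\end{proof}

\end{document}
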